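\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\law}{{\rm law}}
\newcommand{\sh}{{\rm sh}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title{Weak martingale transport and the least VIX}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Model-free pricing of VIX derivatives is a standard example of weak martingale transport, but explicit solutions have been known only for special marginals. We determine all joint laws of the price and the VIX that are compatible with two given smiles: they are characterized by one inequality for each pair of strikes. We then prove that, for any set of calibrated maturities, there is a model whose squared VIX is least in convex order. For two maturities its law is given by an explicit maximization over disjoint intervals. This yields the sharp upper bound for VIX futures. More generally it solves every weak martingale transport problem on the line whose cost is an increasing convex function of the conditional price of one convex payoff. For a non-degenerate local volatility surface the bound remains sharp among continuous models, and Dupire's model attains it only if its VIX is constant.
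\end{abstract}

\section{Overview}

Martingale transport studies martingales $(X_0,X_1)$ with prescribed marginals $\mu,\nu$. In its \emph{weak} form (wMOT) the cost may depend non-linearly on the conditional law of $X_1$. Beiglb\"ock--Pammer--Riess \cite{BePaRi24} showed that a change of numeraire turns solutions of such problems into solutions of others. They applied this to two families of known optimizers, stretched Brownian motion \cite{BaBeHuKa20} and shadow couplings \cite{BeJu21}. To the best of our knowledge, no comparable description has been available for the pricing of VIX derivatives, which is one of the main financial motivations of wMOT. Here the cost is a function of
\begin{equation}\label{eq:V}
V:=\E[\psi(X_1)\mid\F_0]-\psi(X_0),
\end{equation}
where $\psi$ is convex. If the times $0$ and $1$ stand for two dates $\tau=30$ days apart and $\psi=-\frac2\tau\log$, then $V$ is the squared VIX. If $\psi(x)=x^2$, it is the conditional variance.

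The problem was introduced by De Marco--Henry-Labord\`ere \cite{DeHe15} and Guyon--Menegaux--Nutz \cite{GuMeNu17}. They established duality, gave explicit bounds that are sharp for particular marginals, and treated the general case numerically. In \cite{GuMeNu17} it is also shown that the classical bound $\E\sqrt V\le\sqrt{\E V}$ for VIX futures is sharp if and only if two measures on the plane are in convex order. This order has no simple test in general, since the extremal convex functions of two variables are dense \cite{Jo74}. See \cite{Gu24} for joint calibration to price and VIX smiles, and \cite{BeJoMaPa23,JoPa24} for stability of the bounds. When all maturities are calibrated, it was long believed that Dupire's local volatility model maximizes the VIX future among continuous models. Acciaio--Guyon \cite{AcGu20} disproved this by an example, which leaves the question of what the extremal model is.

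In this article we describe all possible $V$ and show that there is a least one. For $a<b$ let $\ell_{a,b}$ be the affine function that agrees with $\psi$ at $a$ and $b$, and put
\[
B_{a,b}:=(\ell_{a,b}-\psi)_+ .
\]
For two marginals our main results are as follows.
\begin{enumerate}[label=(\Alph*)]
\item A pair $(X_0,V)$ with $X_0\sim\mu$, $V\ge0$ and $\E V=\int\psi\,d(\nu-\mu)$ arises, in law, from a martingale with $X_1\sim\nu$ if and only if
\[
\E\,(B_{a,b}(X_0)-V)_+\le\int B_{a,b}\,d\nu\qquad\text{for all }a<b.
\]
\item There is a single martingale that minimizes $\E\,\varphi(V)$ for all convex $\varphi$. It satisfies
\[
\E\,(V-k)_+=\sup\sum_j\Big(\int(B_{a_j,b_j}-k)_+\,d\mu-\int B_{a_j,b_j}\,d\nu\Big),\qquad k\ge0,
\]
where the supremum runs over finite families of disjoint intervals $(a_j,b_j)$.
\end{enumerate}
Thus (B) does for the VIX what Root's embedding does for realized variance \cite{Ro76}. The existence statement in (B) holds for every set of intermediate marginals.

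In Section \ref{sec:setting} we show that the possible $V$ form the core of a convex game, or equivalently the set of bases of a polymatroid. The input is the associativity of shadows due to Beiglb\"ock--Juillet \cite{BeJu16,BeJu21}, which was extended to several marginals in \cite{NuStTa20,BrHuJu22}. The combinatorial ideas go back to Edmonds' greedy algorithm \cite{Ed70} and to the most equal base of Fujishige \cite{Fu80} and Dutta--Ray \cite{DuRa89}. In weak transport without the martingale constraint, a related role is played by the permutahedron in \cite{GoRoSaShTe18}.

In Section \ref{sec:two} we prove (A). A special case characterizes the joint laws of the conditional mean and the conditional variance of a given random variable.

In Section \ref{sec:least} we prove (B), solve the corresponding class of wMOT problems and derive the sharp upper bound for VIX futures.

In Section \ref{sec:dupire} we calibrate to a whole local volatility surface. We find that Dupire's model fails to maximize the VIX future for \emph{every} non-degenerate surface, unless its VIX is constant.

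In Section \ref{sec:shadow} we show that both the upper and the lower bound for VIX futures are attained by shadow couplings, filled in opposite orders. For the lower bound we obtain this structure but no closed formula.

\subsection{Calibrated models and shadows}\label{sec:setting}

Let $\X\subseteq\R$ be an open interval, for instance $\R$ or $(0,\infty)$, and let $I\subseteq[0,1]$ be any set containing $0$ and $1$. We write $\eta(f):=\int f\,d\eta$ and $\law(Z;A):=\PP(\{Z\in\cdot\}\cap A)$. For finite measures, $\le$ is the setwise order and $\le_c$ is the convex order. Throughout, $(\mu_t)_{t\in I}$ are probabilities on $\X$ with finite first moments that increase in convex order, and $\mu:=\mu_0$, $\nu:=\mu_1$. We fix a convex, $\nu$-integrable $\psi:\X\to\R$ and set $\bar v:=\nu(\psi)-\mu(\psi)$.

A \emph{model} is a martingale $(X_t)_{t\in I}$ in some filtration $(\F_t)_{t\in I}$ such that $X_t\sim\mu_t$ for all $t\in I$. The $\sigma$-algebra $\F_0$ may be larger than $\sigma(X_0)$, and no regularity of paths or filtrations is required. In every model the variable $V$ from \eqref{eq:V} is non-negative and has mean $\bar v$. A probability on $\X\times\R_+$ is \emph{admissible} if it is the law of $(X_0,V)$ in some model.

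We recall the facts on shadows that we need. Let $s\le t$ in $I$ and $\eta\le\mu_s$. Among the measures $\theta$ with $\eta\le_c\theta\le\mu_t$ there is a least one in convex order, the \emph{shadow} $\sh_t(\eta)$ \cite[Lemma 4.6]{BeJu16}. By associativity \cite[Theorem 4.8]{BeJu16}, for $\eta\le\eta'\le\mu_s$ we have
\begin{equation}\label{eq:S1}\tag{S1}
\sh_t(\eta)\le\sh_t(\eta')\qquad\text{and}\qquad\eta'-\eta\le_c\sh_t(\eta')-\sh_t(\eta).
\end{equation}
Write $P_\eta(y):=\int(y-x)_+\,\eta(dx)$ and let $\conv$ denote the convex envelope. By \cite{BeHoNo22},
\begin{equation}\label{eq:S2}\tag{S2}
P_{\sh_t(\eta)}=P_{\mu_t}-\conv(P_{\mu_t}-P_\eta).
\end{equation}
For $\eta\le\mu$ we define
\[
g(\eta):=\sup_{0=t_0<\dots<t_n=1}\big(\sh_{t_n}\circ\dots\circ\sh_{t_1}(\eta)\big)(\psi)-\eta(\psi)\ \ge 0,
\]
where the $t_i$ range over $I$. By \eqref{eq:S2}, $g$ is computed from put prices by taking convex envelopes.

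\begin{lemma}\label{lem:lower}
Let $(\beta_t)_{t\in I}$ increase in convex order and satisfy $\beta_t\le\mu_t$. Then $\beta_1(\psi)-\beta_0(\psi)\ge g(\beta_0)$. In particular, in every model
\begin{equation}\label{eq:lower}
\E[V;A]\ge g(\law(X_0;A)),\qquad A\in\F_0.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta_0:=\beta_0$ and $\theta_i:=\sh_{t_i}(\theta_{i-1})$. If $\theta_{i-1}\le_c\beta_{t_{i-1}}$, then $\theta_{i-1}\le_c\beta_{t_i}\le\mu_{t_i}$, so $\theta_i\le_c\beta_{t_i}$ by minimality of the shadow. By induction $\theta_n(\psi)\le\beta_1(\psi)$. For \eqref{eq:lower} take $\beta_t=\law(X_t;A)$.
\end{proof}

Let $\lambda$ be a probability on $\X\times\R_+$ with first marginal $\mu$. We denote by $K_\lambda$ the set of $u\in L^1(\lambda)$ for which there is a model with
\[
\F_0=\sigma(X_0,U),\qquad(X_0,U)\sim\lambda,\qquad V=u(X_0,U).
\]
For a Borel set $A\subseteq\X\times\R_+$ we write $g(A)$ for the value of $g$ at the first marginal of $\lambda|_A$. We call $A$ \emph{tight} for $u$ if $\int_Au\,d\lambda=g(A)$. When $\lambda=\mu\otimes\delta_0$ we drop the second coordinate and write $K_\mu\subseteq L^1(\mu)$. For $I=\{0,1\}$ the set $K_\mu$ consists of the functions $x\mapsto\pi_x(\psi)-\psi(x)$, where $\pi$ is a martingale coupling of $\mu$ and $\nu$.

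\begin{theorem}\label{thm:core}
The set $K_\lambda$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is convex and weakly compact in $L^1(\lambda)$.
\item For every family of Borel sets that is totally ordered by inclusion, there is $u\in K_\lambda$ for which all of them are tight. Consequently, for simple functions $w\ge0$,
\begin{equation}\label{eq:greedy}
\min_{u\in K_\lambda}\lambda(wu)=\int_0^\infty g(\{w>s\})\,ds.
\end{equation}
\item A function $u\in L^1(\lambda)$ belongs to $K_\lambda$ if and only if
\begin{equation}\label{eq:core}
\lambda(u)=\bar v\qquad\text{and}\qquad\int_Au\,d\lambda\ge g(A)\quad\text{for all Borel }A.
\end{equation}
In particular, $\lambda$ is admissible if and only if $u(x,v)=v$ satisfies \eqref{eq:core}.
\end{enumerate}
\end{theorem}

Part (ii) is the shadow construction of \cite{BeJu21,NuStTa20,BrHuJu22}. We include its short proof in the form needed here.

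\begin{proof}
(i) For finite $F$ with $\{0,1\}\subseteq F\subseteq I$, let $\Q_F$ be the set of laws of $(U,(X_t)_{t\in F})$ such that $(X_0,U)\sim\lambda$, $X_t\sim\mu_t$, and $X$ is a martingale in the filtration generated by $U$ and $X$. This set is convex. It is weakly compact because fixed marginals give tightness and uniform integrability. The projective limit $\Q$ of the $\Q_F$ is therefore convex and compact. By Kolmogorov's extension theorem each $Q\in\Q$ defines a model, and hence a function $u^Q\in K_\lambda$. Every element of $K_\lambda$ arises in this way. For bounded Borel $w$,
\[
\lambda(wu^Q)=\E_Q\big[w(X_0,U)\,(\psi(X_1)-\psi(X_0))\big].
\]
This is affine in $Q$. It is also continuous: the laws of $X_1$ and $(X_0,U)$ are fixed, so first $\psi$ and then $w$ can be replaced by bounded continuous functions with an error that is small uniformly in $Q$. This proves (i).

(ii) Consider first finitely many sets $\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_m=\X\times\R_+$, and $F=\{0=t_0<\dots<t_n=1\}$. Let $\eta_j^0$ be the first marginal of $\lambda|_{A_j}$ and $\eta_j^i:=\sh_{t_i}(\eta_j^{i-1})$. By \eqref{eq:S1} the measures $\eta^i_j-\eta^i_{j-1}$ are non-negative and increase in convex order with $i$. Their sum over $j$ is $\mu_{t_i}$. On the event $\{(X_0,U)\in A_j\setminus A_{j-1}\}$ we let $X$ move through these measures by martingale kernels, which exist by Strassen's theorem \cite{St65}. This gives an element of $\Q_F$ with
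\begin{equation}\label{eq:chain}
\E[\psi(X_1)-\psi(X_0);(X_0,U)\in A_j]\le g(A_j),\qquad j\le m.
\end{equation}
The subsets of the $\Q_F$ defined by \eqref{eq:chain} thus form a projective system of non-empty compact sets. Its limit is non-empty, and by \eqref{eq:lower} all $A_j$ are tight for the resulting $u\in K_\lambda$. Infinite families are covered by (i) and the finite intersection property. Formula \eqref{eq:greedy} follows from $\lambda(wu)=\int_0^\infty\int_{\{w>s\}}u\,d\lambda\,ds$ and \eqref{eq:lower}.

(iii) Necessity is \eqref{eq:lower}. Suppose that $u$ satisfies \eqref{eq:core} and $u\notin K_\lambda$. By (i) and the Hahn--Banach theorem there is a bounded $w$ with $\lambda(wu)<\min_{u'\in K_\lambda}\lambda(wu')$. Since $K_\lambda$ is bounded in $L^1$, we may take $w$ simple. Since all functions involved have mean $\bar v$, we may add a constant and take $w\ge0$. But then \eqref{eq:core} gives $\lambda(wu)\ge\int_0^\infty g(\{w>s\})\,ds$, which contradicts \eqref{eq:greedy}. Finally, if $u(x,v)=v$ lies in $K_\lambda$, then $V=U$ in the corresponding model and $\lambda$ is admissible. The converse is again \eqref{eq:lower}.
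\end{proof}

\section{The joint law of price and VIX}\label{sec:two}

\subsection{A criterion with two strikes}

In this section $I=\{0,1\}$. The payoff $B_{a,b}$ vanishes outside $(a,b)$, and its price $\nu(B_{a,b})$ is read off the second smile. These prices alone decide which laws are admissible.

\begin{theorem}\label{thm:two}
Let $\lambda$ be a probability on $\X\times\R_+$ with first marginal $\mu$ and $\int v\,\lambda(dx,dv)=\bar v$. Then $\lambda$ is admissible if and only if
\begin{equation}\label{eq:two}
\int(B_{a,b}(x)-v)_+\,\lambda(dx,dv)\le\nu(B_{a,b})\qquad\text{for all }a<b\text{ in }\X.
\end{equation}
\end{theorem}

Hence a law $\vartheta$ for the squared VIX can be calibrated jointly with $\mu,\nu$ if and only if it has mean $\bar v$ and some coupling of $\mu$ and $\vartheta$ satisfies \eqref{eq:two}. This removes the variable $X_1$ from the joint calibration problem of \cite{Gu24}. Another consequence is a second order version of Strassen's theorem.

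\begin{corollary}\label{cor:meanvar}
Let $\nu$ be a probability on $\R$ with finite second moment, let $Y\sim\nu$, and let $M$ and $W\ge0$ be random variables. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item On some probability space there are $Y'\sim\nu$ and a $\sigma$-algebra $\mathcal G$ such that $(\E[Y'|\mathcal G],{\rm Var}(Y'|\mathcal G))$ has the law of $(M,W)$.
\item $\E[M^2+W]=\E Y^2$, $\E M=\E Y$, and for all $a<b$
\[
\E\big((b-M)(M-a)-W\big)_+\le\E\big((b-Y)(Y-a)\big)_+ .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Admissibility says that $(X_0,\psi(X_0)+V)$ is dominated by $(X_1,\psi(X_1))$ in the convex order on $\R^2$. Theorem \ref{thm:two} says that it suffices to test positive parts of affine functions, which is false for general measures on the plane \cite{ElHi92}. The geometric reason is that the larger measure lives on a convex curve. The convex envelope of values given at the vertices of a convex polygon bends only along non-crossing diagonals, so it is a sum of such functions and an affine one. A similar observation is used by Donaldson \cite{Do02} for the stability of toric surfaces.
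\end{remark}

\subsection{Proofs}

From now on $\J$ denotes a finite, possibly empty, family of disjoint open intervals $(a,b)$ with endpoints in $\X$, and $B_\J:=\sum_{(a,b)\in\J}B_{a,b}$. We first compute $g$.

\begin{lemma}\label{lem:g}
For $I=\{0,1\}$ and $\eta\le\mu$ we have
\begin{equation}\label{eq:g}
g(\eta)=\sup_\J\big(\eta(B_\J)-\nu(B_\J)\big).
\end{equation}
If $\nu$ has finite support, the supremum is attained by a family whose endpoints are atoms of $\nu$.
\end{lemma}

\begin{proof}
Let $\theta:=\sh_1(\eta)$, so that $g(\eta)=\theta(\psi)-\eta(\psi)$. The function $\psi+B_\J$ is the maximum of $\psi$ and the $\ell_{a,b}$, $(a,b)\in\J$, and hence convex. From $\eta\le_c\theta\le\nu$ we obtain
\[
\theta(\psi)=\theta(\psi+B_\J)-\theta(B_\J)\ge\eta(\psi+B_\J)-\nu(B_\J).
\]
This is the inequality $\ge$ in \eqref{eq:g}.

For the converse put $\Delta:=P_\theta-P_\eta\ge0$. This function is continuous, vanishes outside $\X$ and tends to $0$ at $\pm\infty$. As $\theta$ and $\eta$ have the same mass and mean, writing $f$ as an integral of puts and calls gives
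\begin{equation}\label{eq:parts}
\theta(f)-\eta(f)=\int\Delta\,df''\qquad\text{for }f=\psi\text{ and }f=B_{a,b},
\end{equation}
where $f''$ is the second derivative measure. By \eqref{eq:S2}, $P_\nu-P_\theta$ is the convex envelope of $P_\nu-P_\eta$. On the open set $\{\Delta>0\}$ it lies strictly below $P_\nu-P_\eta$, so it is locally affine there. Therefore $\theta=\nu$ on $\{\Delta>0\}$.

Let $\varepsilon>0$ and let $(a,b)$ be a connected component of $\{\Delta>\varepsilon\}$. Then $a,b\in\X$, $\Delta(a)=\Delta(b)=\varepsilon$ and $\theta(B_{a,b})=\nu(B_{a,b})$. The measure $B_{a,b}''$ equals $-\psi''$ on $(a,b)$, and its remaining part consists of atoms at $a$ and $b$ of total mass $\psi''((a,b))$. So \eqref{eq:parts} yields
\begin{equation}\label{eq:level}
\eta(B_{a,b})-\nu(B_{a,b})=\int_{(a,b)}(\Delta-\varepsilon)\,d\psi''.
\end{equation}
Summing over finitely many components shows that the supremum in \eqref{eq:g} is at least $\int(\Delta-\varepsilon)_+\,d\psi''$. As $\varepsilon\downarrow0$ this increases to $\int\Delta\,d\psi''=g(\eta)$.

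If $\nu$ has finite support, then $\Delta$ vanishes outside the convex hull of the support, and it is concave and non-negative between consecutive atoms. Hence the components of $\{\Delta>0\}$ have atoms as endpoints, and \eqref{eq:level} applies to them with $\varepsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
In every model, $V\ge0$ and Jensen's inequality give
\[
(B_{a,b}(X_0)-V)_+=\big(\E[\ell_{a,b}(X_1)-\psi(X_1)\mid\F_0]\big)_+\le\E[B_{a,b}(X_1)\mid\F_0].
\]
So \eqref{eq:two} is necessary. Conversely assume \eqref{eq:two}, let $A\subseteq\X\times\R_+$ be Borel and let $\eta$ be the first marginal of $\lambda|_A$. Since the intervals of a family $\J$ are disjoint and $v\ge0$,
\[
\eta(B_\J)-\int_Av\,d\lambda\le\int(B_\J(x)-v)_+\,d\lambda=\sum_{(a,b)\in\J}\int(B_{a,b}(x)-v)_+\,d\lambda\le\nu(B_\J).
\]
By Lemma \ref{lem:g} this means $\int_Av\,d\lambda\ge g(A)$, and Theorem \ref{thm:core} (iii) applies.
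\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:meanvar}]
For $\psi(x)=x^2$ we have $B_{a,b}(x)=((b-x)(x-a))_+$. In view of Theorem \ref{thm:two} it only remains to show that (ii) implies $\law(M)\le_c\nu$. Divide the inequality in (ii) by $b-a$ and let $b\to\infty$. Dominated convergence gives $\E(M-a)_+\le\E(Y-a)_+$ for all $a$, and the means agree.
\end{proof}

\section{The least VIX}\label{sec:least}

\subsection{A least element in convex order}

We return to an arbitrary set of maturities $I$. For a Borel function $k:\X\to[0,\infty]$, in particular for a constant, define
\begin{equation}\label{eq:D}
D(k):=\sup_{A\subseteq\X\text{ Borel}}\Big(g(\mu|_A)-\int_Ak\,d\mu\Big).
\end{equation}
For $I=\{0,1\}$ we insert \eqref{eq:g} and maximize over $A$ first, which leads to $A=\{B_\J>k\}$. In this case
\begin{equation}\label{eq:Dtwo}
D(k)=\sup_\J\sum_{(a,b)\in\J}\Gamma_k(a,b),\qquad\Gamma_k(a,b):=\mu\big((B_{a,b}-k)_+\big)-\nu(B_{a,b}).
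\end{equation}
The main result of this section is the following.

\begin{theorem}\label{thm:least}
There is $v_*\in K_\mu$ such that
\[
\law(v_*(X_0))\le_c\law(V)\qquad\text{in every model.}
\]
Its law is determined by $\mu((v_*-k)_+)=D(k)$ for constants $k\ge0$. If a model satisfies $\E\,\varphi(V)=\mu(\varphi(v_*))<\infty$ for one continuous, strictly convex $\varphi:\R_+\to\R$, then $V=v_*(X_0)$ almost surely.
\end{theorem}

We derive it from a statement in which the strikes may depend on $X_0$.

\begin{theorem}\label{thm:strikes}
Every model satisfies $\E(V-k(X_0))_+\ge D(k)$ for all Borel $k:\X\to[0,\infty]$. If $\mathcal K$ is a family of such functions that is totally ordered pointwise, then there is $u\in K_\mu$ with $\mu((u-k)_+)=D(k)$ for all $k\in\mathcal K$.
\end{theorem}

\begin{corollary}\label{cor:wmot}
Let $\Theta:\X\times\R_+\to\R_+$ be Borel, and convex and non-decreasing in the second variable, with $\Theta(x,0)=0$. Put $k_r(x):=\inf\{v\ge0:\partial_v^+\Theta(x,v)>r\}$. Then
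\[
\min_{\text{models}}\E\,\Theta(X_0,V)=\int_0^\infty D(k_r)\,dr.
\]
For $I=\{0,1\}$ this is the value of the wMOT problem with cost $C(x,\rho)=\Theta(x,\rho(\psi)-\psi(x))$, and $D$ is given by \eqref{eq:Dtwo}.
\end{corollary}

\begin{corollary}\label{cor:future}
The highest price of the VIX future is
\begin{equation}\label{eq:future}
\max_{\text{models}}\E\sqrt V=\mu(\sqrt{v_*})=\frac14\int_0^\infty\frac{\bar v-D(k)}{k^{3/2}}\,dk.
\end{equation}
It is attained exactly by the models with $V=v_*(X_0)$, and these also minimize the price of every VIX put. For $I=\{0,1\}$ the classical bound $\sqrt{\bar v}$ is sharp if and only if $\Gamma_{\bar v}(a,b)\le0$ for all $a<b$.
\end{corollary}

By the duality theorem of \cite{GuMeNu17}, for two smiles \eqref{eq:future} is the superreplication price of the VIX future.

\begin{remark}
We record three further consequences.
\begin{enumerate}
\item Since $v_*$ is a function of $X_0$ alone, least models on non-overlapping time windows can be concatenated, conditionally independently given the price at the junctions. One model is then least for all the corresponding VIX dates.
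\item Consider a Bermudan option that pays $f(X_0)$ at time $0$ or $\psi(X_1)$ at time $1$, with $f\in L^1(\mu)$. Its price is $\E\max(f(X_0),\psi(X_0)+V)$. By Theorem \ref{thm:strikes} its lowest price is $\mu(f\vee\psi)+D((f-\psi)_+)$.
\item On $\X=(0,\infty)$ the change of numeraire of \cite{CaLaMa17,BePaRi24} replaces $X$ by $1/X$, $\PP$ by $X_1\PP/\E X_1$ and $\psi(x)$ by $x\psi(1/x)$. By Bayes' rule it replaces $V$ by $V/X_0$. The least model for the transformed data therefore corresponds to the family $\mathcal K=\{x\mapsto kx:k\ge0\}$ in Theorem \ref{thm:strikes}.
\end{enumerate}
\end{remark}

\subsection{Hedging and computation}

Let $I=\{0,1\}$ and let $k$ be constant. Each family $\J$ in \eqref{eq:Dtwo} is a subhedge. For $x$ in an interval $(a,b)\in\J$ let $s(x)$ be the slope of $\ell_{a,b}$. Since $\ell_{a,b}-\psi\le B_\J$, we have for all $x,y\in\X$ and $v\ge0$
\[
(v-k)_+\ge(B_\J(x)-k)_+-B_\J(y)+1_{\{B_\J(x)>k\}}\Big(s(x)(y-x)-\big(\psi(y)-\psi(x)-v\big)\Big).
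\]
The right-hand side consists of two European claims, a forward trade in the asset and a forward trade in the payoff $\psi$.

The optimal families also locate $v_*$. Indeed, \eqref{eq:core} and Theorem \ref{thm:least} give, for every Borel $A$,
\begin{equation}\label{eq:gap}
g(\mu|_A)-k\mu(A)\le\int_A(v_*-k)\,d\mu=D(k)-\int_{A\triangle\{v_*>k\}}|v_*-k|\,d\mu.
\end{equation}
For $A=\{B_\J>k\}$ the left-hand side is at least $\sum_\J\Gamma_k$. So if $\mu(v_*=k)=0$, the sets $\{B_\J>k\}$ converge in $\mu$-measure to $\{v_*>k\}$ along every maximizing sequence.

If $\nu$ has finitely many atoms $y_1<\dots<y_n$ and no other mass, then by Lemma \ref{lem:g} only these are needed as endpoints. As $\Gamma_k(y_{j-1},y_j)\ge0$, we obtain $D(k)=d_n$ from the recursion
\[
d_1:=0,\qquad d_j:=\max_{i<j}\big(d_i+\Gamma_k(y_i,y_j)\big).
\]

\begin{example}
Let $\psi(x)=x^2$, let $\mu$ be uniform on $\{-1,0,1\}$, and let $\nu=\varepsilon\delta_0+\frac{1-\varepsilon}2(\delta_{-2}+\delta_2)$ with $0<\varepsilon<\frac1{12}$. The recursion gives $D(k)=\frac13(4-12\varepsilon-k)_++\frac23(3-k)_+$. Here $v_*(0)=4-12\varepsilon$ and $v_*(\pm1)=3$. The least model reserves the central atom of $\nu$ for the starting point $0$.
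\end{example}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:strikes}]
By \eqref{eq:lower}, in every model and for every Borel $A\subseteq\X$,
\[
\E(V-k(X_0))_+\ge\E[V-k(X_0);X_0\in A]\ge g(\mu|_A)-\int_Ak\,d\mu.
\]
This is the first assertion.

The sets $\{u\in K_\mu:\mu((u-k)_+)\le D(k)\}$ are closed and convex, hence weakly compact. By the finite intersection property and the first assertion, it suffices to prove for $k_1\le\dots\le k_m$ that
\begin{equation}\label{eq:finite}
\min_{u\in K_\mu}\sum_{j=1}^m\mu((u-k_j)_+)\le\sum_{j=1}^mD(k_j).
\end{equation}
Let $\mathcal W$ be the convex set of $m$-tuples of simple functions $w_j:\X\to[0,1]$ with $\mu(w_jk_j)<\infty$, where $0\cdot\infty=0$. Then $\sum_j\mu((u-k_j)_+)=\sup_{\mathcal W}\sum_j\mu(w_j(u-k_j))$, as is seen by taking $w_j=1_{\{u>k_j\}}$. The expression under the supremum is affine in $(w_j)$, and affine and weakly continuous in $u$. Since $K_\mu$ is convex and weakly compact, the minimax theorem \cite{Fa53} applies. Together with \eqref{eq:greedy} it shows that the left-hand side of \eqref{eq:finite} equals
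\begin{equation}\label{eq:minimax}
\sup_{\mathcal W}\Big(\int_0^mg(\mu|_{\{w>s\}})\,ds-\sum_j\mu(w_jk_j)\Big),\qquad w:=w_1+\dots+w_m.
\end{equation}
For given $w(x)$, the sum $\sum_jw_j(x)k_j(x)$ is smallest when the weights are filled in the order $j=1,2,\dots$. Hence, pointwise,
\[
\sum_jw_jk_j\ge\int_0^m1_{\{w>s\}}\,k_{\lceil s\rceil}\,ds.
\]
The bracket in \eqref{eq:minimax} is therefore at most
\[
\int_0^m\Big(g(\mu|_{\{w>s\}})-\int_{\{w>s\}}k_{\lceil s\rceil}\,d\mu\Big)ds\le\int_0^mD(k_{\lceil s\rceil})\,ds=\sum_jD(k_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:least}]
Apply Theorem \ref{thm:strikes} to the family of constants $k\ge0$ and call the resulting function $v_*$. Then $\mu((v_*-k)_+)=D(k)\le\E(V-k)_+$ in every model. Both variables are non-negative with mean $\bar v$, so they are in convex order.

Suppose that $\E\,\varphi(V)=\mu(\varphi(v_*))<\infty$ and write $\E[V|X_0]=u(X_0)$. Passing to the natural filtration of $X$ shows that $u\in K_\mu$, and so $(u+v_*)/2\in K_\mu$. Thus
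\[
\mu(\varphi(v_*))\le\mu\big(\varphi(\tfrac{u+v_*}2)\big)\le\tfrac12\mu(\varphi(u))+\tfrac12\mu(\varphi(v_*))\le\tfrac12\E\,\varphi(V)+\tfrac12\mu(\varphi(v_*)).
\]
Equality holds throughout. Strict convexity gives $u=v_*$ and $V=u(X_0)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:wmot} and \ref{cor:future}]
We have $\Theta(x,v)=\int_0^\infty(v-k_r(x))_+\,dr$, and $k_r$ is non-decreasing in $r$. Corollary \ref{cor:wmot} follows from Theorem \ref{thm:strikes} and Tonelli's theorem.

The function $-\sqrt v$ is strictly convex, the put payoffs $(c-\sqrt v)_+$ are convex in $v$, and $\sqrt v=\frac14\int_0^\infty(v-(v-k)_+)k^{-3/2}\,dk$. So Theorem \ref{thm:least} gives all of Corollary \ref{cor:future} except its last claim. By Jensen's inequality the maximum equals $\sqrt{\bar v}$ if and only if $\mu\otimes\delta_{\bar v}$ is admissible, and Theorem \ref{thm:two} decides this.
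\end{proof}

\section{Local volatility and continuous models}\label{sec:dupire}

In this section $I=[0,1]$, and $(\mu_t)$ are the marginals of a diffusion $dX_t=\sigma(t,X_t)\,dW_t$ with $X_0\sim\mu$. We assume that it is \emph{non-degenerate} in the following sense. Started at any $x\in\X$, it is a continuous martingale with densities $p_t(x,\cdot)$ on $\X$. The functions $\sigma(t,y)$ and $p_t(x,y)$ are jointly continuous and strictly positive for $t>0$. Finally, Dupire's equation holds:
\begin{equation}\label{eq:dupire}
\partial_t\int(z-y)_+\,p_t(x,z)\,dz=\tfrac12\sigma^2(t,y)\,p_t(x,y),\qquad t>0.
\end{equation}
In this model $V=v_\loc(X_0)$, where $v_\loc(x):=\int\psi(y)p_1(x,y)\,dy-\psi(x)$.

\begin{theorem}\label{thm:dupire}
Under these assumptions the following hold.
\begin{enumerate}[label=(\roman*)]
\item $v_\loc=v_*$ if and only if $v_\loc$ is $\mu$-almost surely constant.
\item The elements of $K_\mu$ that come from models with continuous paths are dense in $K_\mu$ for the norm of $L^1(\mu)$.
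\end{enumerate}
In particular, \eqref{eq:future} is also the supremum of $\E\sqrt V$ over continuous models, and the local volatility model attains it only if its VIX is constant.
\end{theorem}

For (ii) we use a theorem of Lowther \cite{Lo08,Lo09}. Let $(\rho_t)_{t\in[0,1]}$ be probabilities on $\R$ that increase in convex order, are weakly continuous in $t$, and have connected support for $t>0$. Then they are the marginals of a continuous strong Markov martingale $M$. Moreover, for bounded $L$-Lipschitz $f$, the function $x\mapsto\E[f(M_1)|M_0=x]$ has an $L$-Lipschitz version.

\begin{proof}
(i) A constant is least in convex order among all variables with the same mean. Suppose now that $v_\loc$ is not constant. Choose a level $k$ and compact sets $A_-\subseteq\{v_\loc\le k\}$ and $A_+\subseteq\{v_\loc>k\}$ of positive $\mu$-measure, and put
\[
\zeta:=\frac{1_{A_-}}{\mu(A_-)}-\frac{1_{A_+}}{\mu(A_+)}.
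\]
As $\psi$ is not affine, there is $h\in C_c^\infty(\X)$ with $\int\psi(y)h''(y)\,dy=1$. Let $\chi$ be smooth with $\chi=0$ on $[0,\frac12]$ and $\chi(1)=1$. Define $\rho_0^x:=\delta_x$ and
\[
\rho_t^x(dy):=\big(p_t(x,y)+\varepsilon\zeta(x)\chi(t)h''(y)\big)\,dy,\qquad t>0.
\]
The perturbation changes neither the mass nor the mean, and it adds $\varepsilon\zeta(x)\chi(t)h(y)$ to the call price with strike $y$. Both $p$ and $\sigma^2p$ are bounded away from $0$ for $t\ge\frac12$, $x\in A_-\cup A_+$ and $y$ in the support of $h$. So for small $\varepsilon>0$ the $\rho_t^x$ are probabilities, and by \eqref{eq:dupire} they increase in convex order. Since $\mu(\zeta)=0$, we have $\int\rho_t^x\,\mu(dx)=\mu_t$.

Lemma \ref{lem:lower}, applied to $\beta_t=\int_A\rho^x_t\,\mu(dx)$, shows that $v_\loc+\varepsilon\zeta$ satisfies \eqref{eq:core}. Hence it belongs to $K_\mu$. For $\varphi(v)=\sqrt{1+v^2}$, the derivative of $\mu(\varphi(v_\loc+\varepsilon\zeta))$ at $\varepsilon=0$ is $\mu(\varphi'(v_\loc)\zeta)<0$. Therefore $v_\loc\ne v_*$.

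(ii) Let $u\in K_\mu$ come from a model $X^u$, and let $X^\loc$ be the diffusion. Take a refining sequence of finite partitions of $\X$ into intervals that generates the Borel $\sigma$-algebra. Let $\Pi_n$ be the conditional expectation under $\mu$ given the $n$-th partition. For each cell $A$ of that partition with $\mu(A)>0$ put
\[
\beta_t^A:=(1-\tfrac1n)\,\law(X_t^u;X^u_0\in A)+\tfrac1n\,\law(X_t^\loc;X_0^\loc\in A).
\]
These measures increase in convex order, start at $\mu|_A$, and sum over $A$ to $\mu_t$. For $t>0$ their support is the closure of $\X$. Their call prices are non-decreasing in $t$ and have a continuous sum, so each $\beta^A$ is weakly continuous. Apply Lowther's theorem to $\beta^A/\mu(A)$ and mix the resulting martingales with weights $\mu(A)$. This gives a continuous model $X^n$ with $\F_0=\sigma(X_0^n)$.

Let $z_n(x):=\E[\psi(X_1^n)|X_0^n=x]$. By construction and martingale convergence,
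\[
\Pi_nz_n=\Pi_n\big(\psi+(1-\tfrac1n)u+\tfrac1nv_\loc\big)\longrightarrow\psi+u\qquad\text{in }L^1(\mu).
\]
For bounded $L$-Lipschitz $f$, the function $f_n(x):=\E[f(X_1^n)|X^n_0=x]$ is $L$-Lipschitz on each cell, and $\|z_n-f_n\|_1\le\nu(|\psi-f|)$. Hence
\[
\|z_n-\Pi_nz_n\|_1\le2\nu(|\psi-f|)+2L\,\|\id-\Pi_n\id\|_1.
\]
The second term tends to $0$, and the first can be made arbitrarily small. Thus $z_n-\psi\to u$ in $L^1(\mu)$.

The final assertion follows from (i), (ii) and Corollary \ref{cor:future}, because $u\mapsto\mu(\sqrt u)$ is continuous in $L^1(\mu)$.
\end{proof}

\section{Shadow couplings as extremal models}\label{sec:shadow}

Let $I=\{0,1\}$ and let $\psi$ be strictly convex. We say that a model \emph{sends $A\in\F_0$ to its shadow} if
\[
\law(X_1;A)=\sh_1(\law(X_0;A)).
\]
The shadow couplings of \cite{BeJu21} are defined by this property for a prescribed increasing family of events, called the source. In the extremal models the events are not prescribed: they are the level sets of the VIX itself.

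\begin{theorem}\label{thm:shadow}
Let $\varphi:\R_+\to\R$ be continuous, non-decreasing and strictly concave, for instance $\varphi(v)=\sqrt v$.
\begin{enumerate}[label=(\roman*)]
\item Every model that maximizes $\E\,\varphi(V)$ sends each event $\{V>k\}$ to its shadow.
\item The infimum of $\E\,\varphi(V)$ is attained, and every minimizing model sends each event $\{V\le k\}$ to its shadow.
\end{enumerate}
\end{theorem}

\begin{proof}
The measure $\law(X_1;A)$ always dominates the shadow in convex order. As $\psi$ is strictly convex, the two coincide if and only if equality holds in \eqref{eq:lower}. It therefore suffices to show that the level sets are tight.

(i) By Theorem \ref{thm:least} we have $V=v_*(X_0)$. By Theorem \ref{thm:core}, $g(\mu|_A)=\min_{u\in K_\mu}\int_Au\,d\mu$, and $K_\mu$ is weakly compact, hence uniformly integrable. So $A\mapsto g(\mu|_A)$ is continuous for convergence in $\mu$-measure. Suppose that $\mu(v_*=k)=0$. By \eqref{eq:gap}, a maximizing sequence in \eqref{eq:D} converges in measure to $\{v_*>k\}$. This set is therefore a maximizer, and \eqref{eq:gap} shows that it is tight. The countably many remaining levels are obtained by approximating $k$ from above.

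(ii) Let $\ell\le\psi$ be affine. In every model $0\le V\le\E[(\psi-\ell)(X_1)|\F_0]$, so $V$ is uniformly integrable over all models. The inequalities \eqref{eq:two} are preserved under weak limits. Hence the admissible laws form a weakly compact set on which $\lambda\mapsto\int\varphi(v)\,d\lambda$ is continuous, and the infimum is attained.

Let $\lambda$ be the law of $(X_0,V)$ in a minimizing model. By Theorem \ref{thm:core} (ii) there is $u\in K_\lambda$ for which all the sets $\{v\le k\}$, $k\ge0$, are tight. By \eqref{eq:lower},
\[
\int_{\{v\le k\}}u\,d\lambda\le\int_{\{v\le k\}}v\,d\lambda,\qquad k\ge0.
\]
In particular $u=0$ on $\{v=0\}$. For $v>0$ the left derivative of $\varphi$ can be written as $\varphi'(v)=c+m([v,\infty))$, where $c\ge0$ and $m=-\varphi''$ is a non-negative measure on $(0,\infty)$. Integrating the last display against $m$ and using $\lambda(u)=\bar v$, we get
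\[
\int_{\{v>0\}}\varphi'(v)\,u\,d\lambda\le\int_{\{v>0\}}\varphi'(v)\,v\,d\lambda\le\int(\varphi(v)-\varphi(0))\,d\lambda<\infty.
\]
On $\{v>0\}$ we have $\varphi(u)\le\varphi(v)+\varphi'(v)(u-v)$, with strict inequality where $u\ne v$. Hence $\int\varphi(u)\,d\lambda<\int\varphi(v)\,d\lambda$ unless $u=v$ almost everywhere. As $u$ comes from a model, minimality forces $u=v$. So all the sets $\{v\le k\}$ are tight for $v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AcGu20} B.~Acciaio and J.~Guyon. Inversion of convex ordering: local volatility does not maximize the price of VIX futures. \emph{SIAM J. Financial Math.} 11, 2020.

\bibitem{BaBeHuKa20} J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Huesmann, and S.~K\"allblad. Martingale Benamou--Brenier: a probabilistic perspective. \emph{Ann. Probab.} 48, 2020.

\bibitem{BeHoNo22} M.~Beiglb\"ock, D.~Hobson, and D.~Norgilas. The potential of the shadow measure. \emph{Electron. Commun. Probab.} 27, 2022.

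\bibitem{BeJoMaPa23} M.~Beiglb\"ock, B.~Jourdain, W.~Margheriti, and G.~Pammer. Stability of the weak martingale optimal transport problem. \emph{Ann. Appl. Probab.} 33, 2023.

\bibitem{BeJu16} M.~Beiglb\"ock and N.~Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.} 44, 2016.

\bibitem{BeJu21} M.~Beiglb\"ock and N.~Juillet. Shadow couplings. \emph{Trans. Amer. Math. Soc.} 374, 2021.

\bibitem{BePaRi24} M.~Beiglb\"ock, G.~Pammer, and L.~Riess. Change of numeraire for weak martingale transport. arXiv:2406.07523, 2024.

\bibitem{BrHuJu22} M.~Br\"uckerhoff, M.~Huesmann, and N.~Juillet. Shadow martingales -- a stochastic mass transport approach to the peacock problem. \emph{Electron. J. Probab.} 27, 2022.

\bibitem{CaLaMa17} L.~Campi, I.~Laachir, and C.~Martini. Change of numeraire in the two-marginals martingale transport problem. \emph{Finance Stoch.} 21, 2017.

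\bibitem{DeHe15} S.~De Marco and P.~Henry-Labord\`ere. Linking vanillas and VIX options: a constrained martingale optimal transport problem. \emph{SIAM J. Financial Math.} 6, 2015.

\bibitem{Do02} S.~K. Donaldson. Scalar curvature and stability of toric varieties. \emph{J. Differential Geom.} 62, 2002.

\bibitem{DuRa89} B.~Dutta and D.~Ray. A concept of egalitarianism under participation constraints. \emph{Econometrica} 57, 1989.

\bibitem{Ed70} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and their Applications}. Gordon and Breach, 1970.

\bibitem{ElHi92} J.~Elton and T.~P. Hill. Fusions of a probability distribution. \emph{Ann. Probab.} 20, 1992.

\bibitem{Fa53} K.~Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. U.S.A.} 39, 1953.

\bibitem{Fu80} S.~Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Math. Oper. Res.} 5, 1980.

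\bibitem{GoRoSaShTe18} N.~Gozlan, C.~Roberto, P.-M. Samson, Y.~Shu, and P.~Tetali. Characterization of a class of weak transport-entropy inequalities on the line. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 2018.

\bibitem{Gu24} J.~Guyon. Dispersion-constrained martingale Schr\"odinger problems and the exact joint S\&P 500/VIX smile calibration puzzle. \emph{Finance Stoch.} 28, 2024.

\bibitem{GuMeNu17} J.~Guyon, R.~Menegaux, and M.~Nutz. Bounds for VIX futures given S\&P 500 smiles. \emph{Finance Stoch.} 21, 2017.

\bibitem{Jo74} S.~Johansen. The extremal convex functions. \emph{Math. Scand.} 34, 1974.

\bibitem{JoPa24} B.~Jourdain and G.~Pammer. An extension of martingale transport and stability in robust finance. \emph{Electron. J. Probab.} 29, 2024.

\bibitem{Lo08} G.~Lowther. Fitting martingales to given marginals. arXiv:0808.2319, 2008.

\bibitem{Lo09} G.~Lowther. Limits of one-dimensional diffusions. \emph{Ann. Probab.} 37, 2009.

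\bibitem{NuStTa20} M.~Nutz, F.~Stebegg, and X.~Tan. Multiperiod martingale transport. \emph{Stochastic Process. Appl.} 130, 2020.

\bibitem{Ro76} H.~Rost. Skorokhod stopping times of minimal variance. In \emph{S\'eminaire de Probabilit\'es X}. Springer, 1976.

\bibitem{St65} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 1965.

\end{thebibliography}

\end{document}
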